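\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\def\vph{\varphi}

\title{In Triangle-free Planar Graphs\\ All 3-colorings are Kempe Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two proper colorings of a graph are Kempe equivalent if one can be reached from
the other by repeatedly exchanging two colors on a component of the subgraph that
they induce. Gr\"otzsch proved that every triangle-free planar graph has a
3-coloring. Salas and Sokal asked whether all 3-colorings of such a graph are
Kempe equivalent, and Feghali conjectured that they are. We prove this conjecture.
In fact, we allow one triangle; with two triangles the statement is false. It
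follows that the Wang--Swendsen--Koteck\'y algorithm for the zero-temperature
$k$-state Potts antiferromagnet is ergodic on every triangle-free planar graph,
for every $k\ge3$.
\end{abstract}

\section{Introduction}

Fix a proper $k$-coloring of a graph $G$ and two of the $k$ colors. A \emph{Kempe
swap} exchanges these colors on one component of the subgraph that they induce.
Two $k$-colorings are (Kempe) \emph{$k$-equivalent} if some sequence of Kempe
swaps turns one into the other.

Proper $k$-colorings are the zero-temperature states of the antiferromagnetic
$k$-state Potts model, and the Wang--Swendsen--Koteck\'y (WSK)
algorithm~\cite{WSK} samples them by random Kempe swaps. The algorithm is ergodic
exactly when all $k$-colorings are $k$-equivalent. Las Vergnas and
Meyniel~\cite{LvM} proved that this holds whenever $G$ is $d$-degenerate and
$k>d$. So for a class of $d$-degenerate graphs, the first value in doubt is $k=d$.
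Meyniel~\cite{meyniel} settled this case for planar graphs, where $d=5$. Feghali,
Johnson, and Paulusma~\cite{FJP} and Bonamy, Bousquet, Feghali, and
Johnson~\cite{BBFJ} settled it for $d$-regular graphs. Cranston and
Mahmoud~\cite{CM} went one color lower for triangular lattices on the torus: in a
6-regular toroidal graph with edge-width at least 7, all 5-colorings are
5-equivalent.

We consider triangle-free planar graphs. They are 3-degenerate, and they are
3-colorable by Gr\"otzsch's Theorem~\cite{grotzsch}. In contrast with the settings
of~\cite{meyniel} and~\cite{CM}, here there is typically no color to spare. Salas
and Sokal~\cite{SS} asked whether all 3-colorings of a triangle-free planar graph
are 3-equivalent, and Feghali~\cite[Conjecture~2]{feghali} conjectured that the
answer is yes. This was known for bipartite graphs (see~\cite{mohar}) and for
graphs of maximum degree 3~\cite{FJP}. We prove the conjecture in the following
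stronger form.

\begin{mainthm}
If $G$ is a planar graph with at most one triangle, then all 3-colorings of $G$
are 3-equivalent.
\end{mainthm}

These graphs are still 3-degenerate, so~\cite{LvM} covers all larger numbers of
colors.

\begin{maincor}
If $G$ is a planar graph with at most one triangle and $k\ge3$, then the
zero-temperature WSK algorithm with $k$ colors is ergodic on $G$.
\end{maincor}

The Main Theorem is sharp in two ways. The prism $K_3\square K_2$ is planar and
has two triangles. It has two different partitions into three independent sets,
and in each of them every two classes induce a connected graph. So Kempe swaps can
only rename the colors. Nor can we replace the plane by the torus. As Lubin and
Sokal~\cite{LS} observed, the same obstruction occurs in $C_6\square C_9$, with
the colorings $(i,j)\mapsto i\pm j \pmod 3$.

Our reductions create triangles, so we must work in a class that permits any
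number of them. Most of our effort goes to proving a slightly more general form of
the following result.

\begin{thm}
\label{sparse-thm}
Let $G$ be a planar graph. If $3|E(H)|\le 5|V(H)|-6$ for every subgraph $H$ with
at least two vertices, then all 3-colorings of $G$ are 3-equivalent.
\end{thm}

Two earlier ideas are central to the proof. The first is to identify vertices that
have the same color in a given coloring, and then recolor the smaller graph. This
goes back to Meyniel~\cite{meyniel}, and it underlies the templates of Cranston
and Mahmoud~\cite{CM}. The second is the potential function $5|V|-3|E|$, which
Kostochka and Yancey~\cite{KY} used in their short proof of Gr\"otzsch's Theorem.
Our Claim~\ref{gap-clm} adapts their argument that proper subsets have large
potential.

In Section~\ref{outline-sec} we state two key lemmas and derive the Main Theorem
from them. We prove these lemmas in Section~\ref{lift-sec}, and we discuss open
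questions in Section~\ref{ext-sec}.

\section{Proof Outline and Preliminaries}
\label{outline-sec}

From now on, a \emph{coloring} is a proper coloring with colors $1,2,3$, and
\emph{equivalent} means 3-equivalent. Graphs are finite and simple; whenever an
operation creates parallel edges, we merge them.

To prove that a coloring exists, one may pick a convenient pair of vertices to
identify. To prove that two colorings are equivalent we have no such freedom,
since each coloring dictates which pairs may be identified, and the two may
disagree. So we split the work into two parts. Lemma~\ref{lift-lem} concerns just
one coloring. It says that swaps made on part of a sparse graph can be extended to
the rest, and its proof uses whichever identification that coloring offers. In
Lemma~\ref{connect-lem} we use this to steer every coloring to one in which a pair
of our own choosing is colored alike.

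\subsection{Steps and Lifts}

Colorings $\alpha$ and $\beta$ differ by a \emph{step with colors $i,j$} if
$\{\alpha(v),\beta(v)\}=\{i,j\}$ whenever $\alpha(v)\ne\beta(v)$. A step amounts
to Kempe swaps on some of the components colored $i$ and $j$. So two colorings are
equivalent exactly when a sequence of steps joins them. They are equivalent
\emph{relative to} a vertex set $Z$ if some such sequence changes no vertex of $Z$.

We use the following facts without comment. Permuting the colors gives an
equivalent coloring. If $\alpha\to\beta$ is a step with colors $i,j$, and $\tau$
is the transposition of $i$ and $j$, then $\alpha\to\tau\beta$ is also a step.
Finally, if $G'$ arises from $G$ by identifying non-adjacent vertices and adding
edges, then colorings and steps in $G'$ give colorings and steps in $G$.

Let $\vph$ be a coloring of $G$, let $Z\subseteq V(G)$, and let $\vph|_Z\to\beta$
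be a step in $G[Z]$. This step \emph{lifts from $\vph$} if $\vph$ is equivalent,
relative to $Z$, to a coloring from which one step with the same two colors
reaches an extension of $\beta$. Lifts can be built in stages: first lift to
$G[Y]$, where $Z\subseteq Y$, and then lift each step of the resulting sequence to
$G$. The next lemma is essentially from~\cite{LvM}.

\begin{lem}
\label{easy-lem}
If $d(v)\le2$, then every step in $G-v$ lifts from every coloring of $G$ that
extends its starting coloring. Hence colorings of $G$ are equivalent if their
restrictions to $G-v$ are. The same holds when $d(v)=3$, for sequences throughout
which two fixed neighbors of $v$ are colored alike.
\end{lem}
\begin{proof}
Say the step has colors $1,2$. If no neighbor of $v$ has color 3, then give $v$
color 3 and make the step. Otherwise, $v$ has at most one neighbor colored 1 or 2,
and we change $v$ exactly when such a neighbor changes. For the second statement,
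lift each step and finally recolor $v$, if needed. For the third, identify the two
neighbors.
\end{proof}

\begin{lem}
\label{clique-lem}
Equivalent colorings that agree on a nonempty clique $Z$ are equivalent relative
to $Z$.
\end{lem}
\begin{proof}
Each step either fixes $Z$ or acts on all of $Z$ by its transposition. Whenever
the latter happens, apply that transposition to all later colorings in the
sequence. Now no step changes $Z$. The final coloring differs from the desired one
by a permutation that fixes each color used on $Z$. This permutation is the
identity or a transposition, so at most one more step is needed.
\end{proof}

\subsection{Clustered Graphs}

A \emph{clustered graph} consists of a graph $G$, a possibly empty set
$Z\subseteq V(G)$, and a partition $U$ of $V(G)\setminus Z$ into cliques of size
at most 3, called \emph{nodes}, such that contracting each node of $G-Z$ gives a
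planar graph. We call this planar graph the \emph{quotient}, and a set of nodes is
\emph{connected} if it is connected in the quotient. An edge of $G$ between
distinct nodes is a \emph{link}, and an edge from a node to $Z$ is a \emph{leg}.
The \emph{degree} of a node is its number of links and legs. We write $[x]$ for
the node containing a vertex $x$, and we do not distinguish a one-vertex node from
its vertex. We also use a set $W$ of nodes to denote the vertices in those nodes,
but $|W|$ always counts nodes. For $W\subseteq U$, let
\[
\rho(W)=5|W|-3\cdot\#\{\text{links within }W\}
\qquad\text{and}\qquad
g(W)=\rho(W)-3\cdot\#\{\text{legs of }W\}.
\]
We call $g(W)$ the \emph{potential} of $W$; it equals $\rho(W)$ when
$Z=\emptyset$. Both $\rho$ and $g$ are submodular. We need three operations on
clustered graphs.

\begin{itemize}
\item We can \emph{move} a set $W$ of nodes into $Z$. Afterwards, each
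$A\subseteq U\setminus W$ has potential $g(W\cup A)-g(W)$.
\item We can \emph{collapse} a set $R$ of nodes according to a coloring of $R$:
identify vertices of $R$ with the same color, make the resulting vertices pairwise
adjacent, and regard them as a single node. The quotient stays planar if $R$ is
connected. It also stays planar if $R+v$ is connected and we have deleted $v$. The
image of a set $W\supseteq R$ has potential at least $g(W)+5-\rho(R)$.
\item We can \emph{split} a node with three vertices, each incident to exactly one
link or leg, into three one-vertex nodes. The quotient stays planar and $g(U)$
increases by 1. Nonempty sets of new nodes have $\rho\in\{5,6,7\}$. So a set
containing a new node has potential at least that of the corresponding old set,
and strictly more if it lacks one of that set's legs.
\end{itemize}

Given a coloring $\beta$ of $G[Z]$, a set $W\subseteq U$ is \emph{uniform} if
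$\beta$ uses at most one color on the vertices of $Z$ adjacent to $W$. Here are
our two key lemmas.

\begin{lem}
\label{lift-lem}
Let $(G,Z,U)$ be a clustered graph, let $\vph$ be a coloring of $G$, and let
$\vph|_Z\to\beta$ be a step in $G[Z]$. Suppose that
\begin{equation}
g(W)\ge-3\ \text{ for all }W\subseteq U,\qquad\text{and}\qquad
g(W)\ge-2\ \text{ if $W$ is uniform.}
\tag{$*$}
\end{equation}
Then the step lifts from $\vph$.
\end{lem}

The condition on uniform sets is needed: a triangle with one leg at each vertex
has potential $-3$, and it cannot be colored if it is uniform.

\begin{lem}
\label{connect-lem}
Let $(G,\emptyset,U)$ be a clustered graph. If $\rho(W)\ge6$ for every
$W\subseteq U$ with $|W|\ge2$, then all colorings of $G$ are equivalent.
\end{lem}

Theorem~\ref{sparse-thm} is the case of Lemma~\ref{connect-lem} in which every
node is a single vertex. We also use two known results on the existence of
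colorings. The first restates the bound $|E|\ge(5|V|-2)/3$ for 4-critical graphs.
For the second in the form given here, see~\cite[Sections~1 and~2]{DL}.

\begin{thm}[Kostochka and Yancey~\cite{KY}]
\label{KY-thm}
If $5|X|-3|E(G[X])|\ge3$ for every nonempty $X\subseteq V(G)$, then $G$ has a
coloring.
\end{thm}

In a clustered graph with $Z=\emptyset$, the quantity $5|X|-3|E(G[X])|$ is at
least the potential of the set of nodes that meet $X$. This is because a clique on
1, 2, or 3 vertices contributes 5, 7, or 6.

\begin{thm}[Aksenov~\cite{aksenov}]
\label{aksenov-thm}
Let $G$ be a plane graph with at most one triangle, and let $C$ be a facial cycle
of length 4 or 5. A coloring of $C$ extends to $G$, except possibly when
$C=v_1\cdots v_5$ is colored $1,2,1,2,3$ (up to renaming colors) and $v_2v_3$ is
an edge of the triangle.
\end{thm}

\subsection{Short Cycles}

We now derive the Main Theorem from Lemmas~\ref{lift-lem} and~\ref{connect-lem}.
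In this subsection nodes are single vertices, unless they arise by collapsing. By
Euler's formula, a planar graph of girth at least 5 that contains a cycle has
$\rho\ge10$. A forest on $n\ge1$ vertices has $\rho\ge2n+3$.

\begin{proof}[Proof of the Main Theorem]
Let $G$ be a counterexample with the fewest vertices. It is connected, and it has
minimum degree at least 3 by Lemma~\ref{easy-lem}. Suppose that $G$ has no
4-cycle. Then each subgraph on at least three vertices has $\rho\ge9$ after we
delete at most one edge, so Lemma~\ref{connect-lem} applies to $G$. Hence $G$ has
a 4-cycle.

Let $T$ be the triangle of $G$, if there is one. If $T$ has vertices on both
sides, then minimality and Lemma~\ref{clique-lem} let us recolor each side in
turn, relative to $T$. So $T$ bounds a face, which we take as the outer face. If
$G$ has no triangle, then we choose the outer face so that some 4-cycle has a
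vertex inside. Every 4-cycle is chordless and has at most one edge on $T$, since
otherwise $G$ has two triangles.

Let $F=v_1v_2v_3v_4$ bound an inner face. Form the planar graphs $G_{13}$ and
$G_{24}$ by identifying $v_1$ with $v_3$, and $v_2$ with $v_4$, respectively.
Every coloring of $G$ comes from one of these graphs, and by
Theorem~\ref{aksenov-thm} some coloring comes from both. So one of them has
inequivalent colorings; we always label $F$ so that $G_{13}$ does. By minimality,
$G_{13}$ has a triangle that is not the image of $T$. Thus $G$ has a path
$v_1abv_3$ that avoids $v_2$ and $v_4$; call this a \emph{blocking path}. Since
$F$ bounds an inner face, we also have the following.
\begin{quote}
($\dagger$) If $P$ is a $v_1,v_3$-path avoiding $v_2$ and $v_4$, then either
$P\cup v_1v_2v_3$ has $v_4$ inside, or $P\cup v_1v_4v_3$ has $v_2$ inside.
\end{quote}
Call a cycle \emph{short} if it has length 4 or 5, has at most one edge on $T$,
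and has a vertex inside.

\smallskip
\textbf{Case 1: $G$ has no short cycle.}
Now $T$ exists, and every 4-cycle bounds an inner face. Choose a 4-cycle $F$, with
an edge on $T$ if possible, and a blocking path $v_1abv_3$. By ($\dagger$), we can
assume that $D=v_1v_2v_3ba$ has $v_4$ inside. Since $D$ is not short, it contains
two edges of $T$. Replacing these by the third edge of $T$ gives a 4-cycle. So, by
its choice, $F$ has an edge on $T$. As $v_4\notin T$, by symmetry this edge is
$v_1v_2$. Since $F$ is chordless, $T=av_1v_2$. Now $T$, $F$, and $av_2v_3b$ all
bound faces, so $d(v_2)=3$.

The same argument shows that every blocking path has the form $v_1ab'v_3$, where
$av_2v_3b'$ bounds a face. Hence $b'=b$. So $v_2$ has degree 2 in $G_{13}$, and
$G_{13}-v_2$ has just one triangle. By minimality and Lemma~\ref{easy-lem}, all
colorings of $G_{13}$ are equivalent, a contradiction.

\smallskip
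\textbf{Case 2: $G$ has a short cycle.}
Choose a short cycle $C$ that bounds a minimal disk. Let $H$ be the subgraph in
the closed disk, and call the vertices of $H-C$ \emph{inner}. A chord of $C$ would
create a triangle with two edges on $C$, so $C$ is chordless. At most one edge of
$T$ lies in $H$. Thus $H$ is triangle-free, and each of its 4-cycles and 5-cycles
other than $C$ bounds an inner face. Each inner vertex has at most one neighbor on
$C$. Otherwise, two of its edges cut the disk into regions bounded by cycles of
length at most 5, and the vertex has degree 2.

Suppose that $H$ has a 4-cycle $F\ne C$, and let $v_1abv_3$ be a blocking path.
If $v_1$ and $v_3$ both lie on $C$, then so do $v_2$ and $v_4$, which forces
$F=C$. So say that $v_1$ is inner. If $b\notin H$, then $a$ and $v_3$ lie on $C$,
so $v_2$ and $v_4$ are inner, and we can replace $abv_3$ by a path on $C$ of
length at most 2. So in any case $H$ has a $v_1,v_3$-path of length at most 3 that
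avoids $v_2$ and $v_4$. Now ($\dagger$) gives a short cycle in $H$ through $v_1$,
a contradiction. Hence all cycles of $H$ other than $C$ have length at least 5. By
Euler's formula, every nonempty set $W$ of inner vertices satisfies
\begin{equation}
\label{euler-eq}
\rho(V(C)\cup W)\ \ge\ |C|+5\ \ge\ 2|C|\ =\ \rho(V(C)).
\end{equation}

Form $G_0$ from $G$ by deleting the inner vertices. By minimality, all colorings
of $G_0$ are equivalent. By~\eqref{euler-eq} and Lemma~\ref{lift-lem}, with
$Z=V(G_0)$, every step in $G_0$ lifts to $G$. So it suffices to find one coloring
$\alpha$ of $G_0$ whose extensions to $G$ are all equivalent.

If $|C|=4$, then take any $\alpha$, and collapse $V(C)$ in $H$ according to
$\alpha$. By~\eqref{euler-eq}, each set that properly contains the new node has
potential at least $9+5-8=6$. So Lemmas~\ref{connect-lem} and~\ref{clique-lem}
show that all extensions of $\alpha$ are equivalent relative to $V(G_0)$.

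Suppose instead that $|C|=5$. The colorings of $C$ induce five different
partitions of $V(C)$ into color classes. By Theorem~\ref{aksenov-thm}, at least
four of them arise from colorings of $G_0$. So some step $\alpha\to\alpha'$ in
$G_0$ changes the partition. Say that $\alpha$ colors $C=u_1\cdots u_5$ with
$1,2,1,2,3$. A step with colors $1,2$ preserves the partition, so by symmetry our
step has colors $2,3$. On $C$ it changes either just $u_2$, or just $u_4$ and
$u_5$. After possibly exchanging 2 and 3 throughout $\alpha'$, it changes just
$u_2$.

Form the planar graph $H'$ from $H$ by identifying $u_1$ and $u_3$. Consider
$X\subseteq V(H)$ with $u_1,u_3\in X$ and $|X|\ge3$. If $u_2\in X$, then the image
of $X$ has potential at least $\rho(X)-2\ge7$. Otherwise, it has potential at
least $\rho(X+u_2)-4\ge6$. So Lemma~\ref{connect-lem} applies to $H'$. By
Lemma~\ref{clique-lem}, any two extensions of $\alpha$ are joined in $H'$ by steps
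that fix the triangle $u_1u_4u_5$. Perform these steps in $G$. Each one that
changes $u_2$ has colors $2,3$, and with it we simultaneously switch $G_0$ between
$\alpha$ and $\alpha'$. At the end $u_2$ has color 2, so $G_0$ is again colored by
$\alpha$. Thus the two extensions are equivalent in $G$.
\end{proof}

\section{Recoloring Clustered Graphs}
\label{lift-sec}

\subsection{Lifting a Step}

In this subsection we prove Lemma~\ref{lift-lem}. Suppose it is false. Choose a
counterexample with the fewest vertices outside $Z$ and, subject to this, with
$g(U)$ as large as possible. We can replace $\vph$ by any coloring equivalent to
it relative to $Z$, and still have such a counterexample. Call these colorings
\emph{reachable}. We say that \emph{$\beta$ lifts} in a graph if the given step
lifts there, from the coloring induced by $\vph$.

\begin{clm}
\label{basic-clm}
Every node has degree at least 3, and each node of degree 3 is a single vertex.
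The set $U$ is connected and $|U|\ge2$. If $|W|\ge2$, then $\rho(W)\ge6$; in
particular, at most one link joins any two nodes.
\end{clm}
\begin{proof}
Deleting a vertex outside $Z$ preserves ($*$), since a set that loses a leg gains
3 in potential. So, by Lemma~\ref{easy-lem}, each such vertex has degree at least
3 in $G$. Hence each node has degree at least 3, and a node of degree 3 either is
a single vertex or can be split. Splitting would preserve ($*$) and increase
$g(U)$. By ($*$), no node has three legs, so $|U|\ge2$. If $U$ is disconnected,
then we lift in each component separately and combine the final steps.

Let $R$ be a minimal set with $|R|\ge2$ and $\rho(R)\le5$. It is connected, and
collapsing it according to $\vph$ preserves ($*$). This decreases the number of
vertices, unless $R$ has at most three vertices. In that case $R$ consists of two
nodes joined by two links, so $\rho(R)=4$ and $g(U)$ increases. Either way $\beta$
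lifts in the collapsed graph, and hence in $G$.
\end{proof}

\begin{clm}
\label{gap-clm}
If $\emptyset\ne W\subsetneq U$, then $g(W)\ge g(U)+4\ge1$.
\end{clm}
\begin{proof}
Choose a nonempty proper set $W$ with $g(W)$ minimum and, subject to this, with
$W$ minimal. Suppose that $g(W)\le g(U)+3$. Let $A=U\setminus W$, and let $B$ be
the set of vertices of $Z\cup W$ adjacent to $A$. By minimality, $\beta$ lifts in
$G[Z\cup W]$. We try to lift each step of the resulting sequence to $G$.

When we move $W$ into $Z$, all proper subsets of $A$ get potential at least 0, and
$A$ gets potential $g(U)-g(W)\ge-3$. If this last inequality is strict, then by
minimality every step lifts. So $g(W)=g(U)+3\ge0$, and it follows that $A$ is
connected. By minimality, a step still lifts if the coloring it produces is not
constant on $B$. A step also lifts if both of its colorings are constant on $B$,
since we can apply its transposition to all of $A$ or to none of $A$. So we can
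lift the steps of our sequence until we first meet one that starts from a coloring
not constant on $B$. Thus we can assume that $\vph$ is not constant on $B$. Now it
suffices to lift $\beta$ in $G[Z\cup W]$ so that no coloring in the sequence is
constant on $B$.

Since $U$ is connected, $B$ meets $W$. So there are $b\in B\cap W$ and $b'\in B$
with $\vph(b)\ne\vph(b')$. Add the edge $bb'$ to $G[Z\cup W]$, if it is absent.
The quotient stays planar because $A$ is connected. Nonempty proper subsets of $W$
now have potential at least $-2$, and $W$ has potential at least $-3$. So we are
done by minimality, unless $g(W)=0$ and $W$ is uniform.

In that case $W$ has a leg, since $\rho(W)\ge5$. Let $i$ be the color that $\beta$
gives to the neighbors of $W$ in $Z$. Since $g(U)=-3$, the set $U$ is not uniform.
So $B_0=\{u\in B\cap Z:\beta(u)\ne i\}$ is nonempty. If we can choose $b$ and $b'$
with $b'\in B_0$, then the new edge makes $W$ non-uniform, and we are done.
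Otherwise, $\vph$ is constant on $(B\cap W)\cup B_0$. Then some vertex of
$(B\cap Z)\setminus B_0$ differs from the vertices of $B_0$ under both $\vph$ and
$\beta$, and we need no new edge.
\end{proof}

By Claim~\ref{gap-clm}, each node has at most one leg, so $|U|\ge3$. Suppose that
$|U|=3$. Then $U$ is a triangle $t_1t_2t_3$ with legs $t_ia_i$, and $g(U)=-3$.
Since $U$ is not uniform, we can assume that $\beta(a_1)$ differs from both
$\beta(a_2)$ and $\beta(a_3)$. By symmetry, $\vph(a_1)=\vph(t_2)$. Let $t_2$ change
exactly as $a_1$ does, and apply Lemma~\ref{easy-lem} to $t_3$ and then to $t_1$.
This lifts $\beta$. So $|U|\ge4$.

Identifying two neighbors of a vertex can lower a potential by 4, which can
violate ($*$) for a set of potential 1. We next set such sets aside. A proper
subset of $U$ is \emph{tight} if it has potential 1. Each tight set has at least
two nodes, and if one exists, then $g(U)=-3$. By submodularity and
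Claim~\ref{gap-clm}, the union of two intersecting tight sets is either tight or
all of $U$.

If some tight set omits at least two nodes, then let $N$ be a maximal such set.
The \emph{blocks} are $N$ and the maximal tight sets disjoint from $N$. If there
is no such $N$, then there are no blocks. The blocks are pairwise disjoint, and
each omits at least two nodes.

A node $z$ is \emph{special} if $U-z$ is tight and uniform. In that case
$g(U)=-3$, so $U$ is not uniform, and $z$ has one leg and two links. Also $U$ has
at least three legs, since $\rho(U)\ge6$. Under $\beta$, all legs but that of $z$
end at one color, and the leg of $z$ ends at another. So at most one node is
special.

A node is \emph{free} if it is not special and lies in no block. A free node is
\emph{small} if it has degree 3, and \emph{big} otherwise. Small nodes are single
vertices.

\begin{clm}
\label{block-clm}
\begin{enumerate}
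\item[(a)] If a tight set $W$ omits at least two nodes, then each node outside $W$
has at most one edge to $Z\cup W$.
\item[(b)] If a free node has a leg, then no node adjacent to it has a leg.
\item[(c)] If $v$ and $z$ are small, then no tight set other than $U-z$ contains
$v$ and omits $z$.
\end{enumerate}
\end{clm}
\begin{proof}
(a) Otherwise, adding the node to $W$ gives a proper set of potential at most 0.

(b) Otherwise, the free node $v$ and its neighbor form a tight set. This set omits
at least two nodes, so $N$ exists. Since $v$ lies in no block, the neighbor lies
in $N$. This contradicts (a).

(c) Let $W$ be another such set. It omits at least two nodes, so $N$ exists. Since
$v$ lies in no block, $W$ meets $N$. The set $W\cup N$ omits $z$, so it is tight.
It properly contains $N$, so $W\cup N=U-z$. Applying (a) to $W$ and to $N$ shows
that $z$ has degree at most 2, a contradiction.
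\end{proof}

In a given coloring, a small vertex \emph{points to} one of its neighbors if its
other two neighbors are colored alike. By Pigeonhole, each small vertex points to
at least one neighbor.

\begin{clm}
\label{point-clm}
Let $v$ be a small vertex with neighbors $x,y,z$, and suppose that $v$ points to
$z$ in some reachable coloring. Then (a) $z$ is not small, and (b) the edges $vx$
and $vy$ do not lie on a common cycle of length at most 4 in the quotient.
\end{clm}
\begin{proof}
We can assume that the coloring is $\vph$.

(a) Suppose that $z$ is small. It suffices to lift $\beta$ in $G-v-z$ while
keeping $x$ and $y$ colored alike, since then Lemma~\ref{easy-lem} handles $z$ and
then $v$. Delete $v$ and $z$. If $x,y\notin Z$, then collapse $\{[x],[y]\}$
according to $\vph$. Otherwise, say that $x\in Z$. Then $y\notin Z$, and by
Claim~\ref{block-clm}(b) neither $[y]$ nor $z$ has a leg. In this case move $[y]$
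into $Z$. Extend the step by applying its transposition to $[y]$ if $x$ changes,
and by fixing $[y]$ otherwise.

We check ($*$). In the first case, sets avoiding the new node are unaffected. In
both cases, each remaining set has potential at least $g(W)-4$, where $W$ is the
corresponding subset of $U-z$ that contains $v$ and the one or two nodes
containing $x$ or $y$. By Claims~\ref{gap-clm} and~\ref{block-clm}(c), this is at
least $-2$ unless $W=U-z$ is tight, when it is at least $-3$. If $U-z$ is tight,
then so is $U-v$. Neither is uniform, since $z$ and $v$ are not special. The new
set keeps all legs of $U-z$ in the first case, and all legs of $U-v$ in the
second. So it is not uniform. Thus ($*$) holds, and $\beta$ lifts by minimality.

(b) Let $R$ be the set of nodes on such a cycle, so $\rho(R)\le8$. Note that
$z\notin R$, since otherwise $\rho(R)\le5$. Delete $v$ and collapse $R-v$
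according to $\vph$. The image of a set $W\supseteq R$ has potential at least
$g(W)-3$, which is at least $-2$ when $W\ne U$. The image of $U$ has potential at
least $g(U)$, since the edge $vz$ is also gone. If this potential is $-3$, then
$U-v$ is tight, so it is not uniform; and its legs all remain. Thus ($*$) holds.
By minimality and Lemma~\ref{easy-lem}, $\beta$ lifts in $G$.
\end{proof}

\begin{clm}
\label{pair-clm}
There is no path $yvzy'$, where possibly $y=y'$, such that $v$ and $z$ are small
and in no reachable coloring does $v$ point to $y$ or $z$ point to $y'$.
\end{clm}
\begin{proof}
Suppose there is, and let $x$ and $x'$ be the third neighbors of $v$ and $z$. By
Claim~\ref{point-clm}(a), in every reachable coloring $v$ points only to $x$, and
$z$ points only to $x'$. So, up to renaming colors, every reachable coloring gives
\[
\text{color 1 to $v$ and $y'$,}\qquad\text{color 2 to $z$ and $y$,}\qquad
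\text{color 3 to $x$ and $x'$.}
\]
In particular, $y\ne y'$. By Claim~\ref{block-clm}(b), $y$ and $y'$ are not both
in $Z$. The graph $G'=G-v-z+yy'$ has a planar quotient, and by
Claim~\ref{gap-clm} all of its potentials are at least $-2$. So $\beta$ lifts in
$G'$.

We extend the steps of this sequence to $G$, one at a time. Before each step the
coloring of $G$ is reachable, so it has the displayed form. If the step has colors
$1,2$, then it changes both of $y$ and $y'$ or neither, and we do the same with
$v$ and $z$. If it has colors $1,3$, then we change $v$ exactly when $x$ changes.
If it has colors $2,3$, then we change $z$ exactly when $x'$ changes. So $\beta$
lifts in $G$.
\end{proof}

\begin{clm}
\label{path-clm}
Each component $P$ of the subgraph induced by the small vertices is a path on at
most three vertices. No node outside $P$ has two links to $P$.
\end{clm}
\begin{proof}
By Claim~\ref{point-clm}(a), each small vertex has at most two small neighbors.
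By Claim~\ref{pair-clm}, no two adjacent small vertices both have two. This proves
the first statement. Suppose that some node has two links to $P$. By
Claim~\ref{basic-clm}, they end at distinct vertices $v$ and $z$ of $P$. If $v$
and $z$ are adjacent, then by Claim~\ref{point-clm}(b) neither ever points to its
third neighbor, contrary to Claim~\ref{pair-clm}. Otherwise, by both parts of
Claim~\ref{point-clm}, the middle vertex of $P$ cannot point to any neighbor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lift-lem}]
We finish by counting. Let $F$ be the set of free nodes, and let $\partial$ be the
number of links and legs with exactly one end in $F$. Let
\[
h=3\cdot\#\{\text{links and legs incident to }F\}-5|F|-\partial .
\]
Say that $F$ has $n_b$ big nodes and $n_s$ small vertices, and that the small
vertices form $c$ paths. Contract each of these paths. By Claim~\ref{path-clm},
the links between paths and big nodes form a simple bipartite planar graph on
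$c+n_b$ vertices. Let $m$ be its number of edges. A path with $t$ vertices sends
out $t+2$ edges, so $m\ge n_s+2c-\partial$. Hence
\[
2h=\sum_{u\in F}(3d(u)-10)+\partial\ \ge\ 2n_b-n_s+\partial\ \ge\ 2(c+n_b)-m .
\]
If $c+n_b\ge2$, then $m\le2(c+n_b)-3$, so $h\ge2$. If $F$ is a single big node,
then $h\ge3$. If $F$ is a single path of small vertices, then $h=1$. If $F$ is
empty, then $h=0$.

Partition $U\setminus F$ into \emph{parts}: the blocks, together with the special
node if it exists and lies in no block. Let $s\in\{0,1\}$ count parts of the
latter kind. Let $e(D)$ be the number of links leaving a part $D$. For a block we
have $-3=g(U)=1+g(U\setminus D)-3e(D)$, so $e(D)\ge2$. For the special node we
have $g(D)=e(D)=2$. Let $p$ be the number of links between distinct parts, and let
$\ell$ be the number of legs of $F$. Now $\partial=\ell+\sum_De(D)-2p$ and
$g(U)=\sum_Dg(D)-3p-h-\partial$. Therefore
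\begin{equation}
\label{count-eq}
3\ \ge\ -g(U)\ =\ h+p+\sigma,\qquad\text{where}\qquad
\sigma=\ell+\sum_{\text{blocks }D}(e(D)-1).
\end{equation}

If there are at least two blocks, then $\sigma\ge2$. We show that otherwise
$\sigma\ge3-s$. If there is no block, then
$6\le\rho(U)=g(U)+3(\ell+s)\le2\ell+3s$, so $\ell\ge3-s$. If $N$ is the only
block, then $6\le\rho(U\setminus N)=3(e(N)+\ell+s)-4$, so $e(N)+\ell+s\ge4$.

Thus always $\sigma\ge2$, and so $h+p\le1$. If $F$ is empty, then there are at
least two parts, each with $e(D)\ge2$, which gives $p\ge2$. Hence $F$ is a single
path of small vertices, $p=0$, and $\sigma=2$. If $s=1$, then both links of the
special node go to $F$, contrary to Claim~\ref{path-clm}. So $s=0$. It follows
that $\ell=0$ and that there are exactly two blocks, $M$ and $M'$, each with two
links to $F$. So $F$ consists of two adjacent vertices, $v$ and $z$. By
Claim~\ref{block-clm}(a), each of them has one neighbor in each block.

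By Claim~\ref{point-clm}(a) and symmetry, we can assume that in $\vph$ the vertex
$v$ points to its neighbor in $M'$. Let $y$ and $y'$ be the neighbors of $v$ and
$z$ in $M$. Then $\vph(y)=\vph(z)\ne\vph(y')$. The graph $G[Z\cup M]+yy'$ has a
planar quotient and all of its potentials are at least $-2$, so $\beta$ lifts in
it. Throughout the resulting sequence, give $z$ the color of $y$. Exactly one link
joins $M'$ to $M+z$. So in $G-v$, after we move $M+z$ into $Z$, all potentials are
at least $-2$. Thus each step lifts to $G-v$. Finally, each step lifts to $G$ by
Lemma~\ref{easy-lem}, since $y$ and $z$ are always colored alike. This
contradiction completes the proof.
\end{proof}

\subsection{Connecting Two Colorings}

\begin{proof}[Proof of Lemma~\ref{connect-lem}]
Choose a counterexample with the fewest vertices and, subject to this, with
$\rho(U)$ as large as possible. Deleting a vertex and splitting a node both
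preserve the hypothesis. So, as in Claim~\ref{basic-clm}, every node has degree at
least 3, and each node of degree 3 is a single vertex. At most one link joins any
two nodes.

Some node $v$ of degree 3 has two neighbors $z_1,z_2$ that are nodes of degree 3.
Otherwise, the number of nodes of degree 3 is at most half the sum of the larger
degrees, and so
\[
2\rho(U)=\sum_{u\in U}(10-3d(u))\le\sum_{d(u)\ge4}\Bigl(10-\tfrac52d(u)\Bigr)\le0 .
\]
For $i\in\{1,2\}$, let $R_i$ have minimum potential among the sets that omit $z_i$
and contain $v$ and its other two neighbors. Subject to this, take $R_i$ maximal.
Then $R_i$ is connected and $\rho(R_i)\le9$. Since $v$ has exactly one link within
$R_1\cap R_2$, we have $\rho(R_1\cap R_2)\ge7$. By submodularity,
$\rho(R_1)+\rho(R_2)\ge13$. So we can fix $i$ with $\rho(R_i)\ge7$. Let $R=R_i$,
$z=z_i$, and $S=R-v$, and let $x$ and $y$ be the other neighbors of $v$.

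Every subset $W$ of $S$ that contains $x$ and $y$ has
$\rho(W)=\rho(W+v)+1\ge8$. So $x$ and $y$ are non-adjacent, and
Theorem~\ref{KY-thm} applies to the graph formed from $G[S]$ by identifying them.
Fix a coloring $\gamma$ of $G[S]$ with $\gamma(x)=\gamma(y)$. Form $G_1$ from
$G-v-z$ by collapsing $S$ according to $\gamma$. The new node, together with a
nonempty set $W$ of other nodes, has potential at least
$\rho(R\cup W)-\rho(R)+5$. This is at least 6, by the choice of $R$. So all
colorings of $G_1$ are equivalent. Applying Lemma~\ref{easy-lem} to $z$ and then
to $v$ shows that all extensions of $\gamma$ to $G$ are equivalent. Also, $\gamma$
has an extension, since $G_1$ has a coloring by Theorem~\ref{KY-thm}. It remains to
show that each coloring $\vph$ of $G$ is equivalent to an extension of $\gamma$.

By minimality and Lemma~\ref{lift-lem}, we have the following.
\begin{quote}
($\ddagger$) Let $Q\subsetneq U$, and suppose that $\rho(Q')\ge\rho(Q)-2$ for all
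$Q'\supseteq Q$. (This holds whenever $\rho(Q)\le8$.) Then, for each coloring of
$G[Q]$, some extension of it is equivalent to $\vph$.
\end{quote}
We are done if ($\ddagger$) applies to some $Q\supseteq R$. So assume that
$\rho(R)=9$, that every proper subset of $U$ containing $R$ has potential at least
9, and that $\rho(U)=6$. Let $A=U\setminus R$. When we move $R$ into $Z$, the set
$A$ gets potential $-3$ and its proper subsets get potential at least 0. So $A$ is
connected. Since $\rho(A)\ge5$, at least three links join $A$ to $R$. Hence some
vertex $b$ of $S$ is adjacent to $A$, as is $v$. By Lemma~\ref{lift-lem}, a step in
$G[R]$ lifts whenever it ends with distinct colors on $v$ and $b$.

Extend $\gamma$ to $G[R]$ by giving $v$ a color other than $\gamma(x)$ and
$\gamma(b)$. We will first replace $\vph$ by an equivalent coloring, and then join
$\vph|_R$ to $\gamma$ in $G[R]$ so that $v$ and $b$ always have distinct colors.
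Lifting this sequence finishes the proof.

\smallskip
\textbf{Case 1: Some $Y\subseteq S$ with $\rho(Y)\le6$ contains $b$ and one of
$x,y$.}
Say that $Y$ contains $x$, and take $Y$ maximal. It is connected, and it does not
contain $y$. So $\rho(Y+v)=\rho(Y)+2\le8$. By ($\ddagger$), we can assume that
$\vph$ agrees with $\gamma$ on $Y+v$. In $G[R]$, collapse $Y+v$ according to
$\gamma$. Consider the new node together with a nonempty set
$W\subseteq S\setminus Y$. If $W$ contains $y$, then this set has potential at
least $9-8+5=6$. Otherwise, it has potential at least
$\rho(Y\cup W)-\rho(Y)+5\ge6$, since $Y$ is maximal. So all colorings of the
collapsed graph are equivalent. In that graph the images of $v$ and $b$ are
adjacent, so we get the desired sequence.

\smallskip
\textbf{Case 2: There is no such $Y$.}
Now $b\notin[x]\cup[y]$. Every $W\subseteq R$ that contains $v$ and $b$ has
$\rho(W)\ge9$. Indeed, according as $W$ contains two, one, or none of $x$ and $y$,
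we have $\rho(W)\ge\rho(R)=9$, or $\rho(W)=\rho(W-v)+2\ge9$, or
$\rho(W)=\rho(W-v)+5\ge10$. The graph $G[R]+vb$ has a planar quotient, because $A$
is connected. So, by minimality, all of its colorings are equivalent. Thus we need
only ensure that $\vph(v)\ne\vph(b)$.

Suppose that $\vph(v)=\vph(b)$. Add to $G$ a new vertex $w$, adjacent only to $v$,
and color it properly. Let $Z=[b]\cup\{w\}$, and consider the step in $G[Z]$ that
changes only $w$, giving it color $\vph(b)$. Each nonempty $W\subseteq U-[b]$ has
potential at least $\rho(W+[b])-5-3\ge-2$. So the step lifts, by
Lemma~\ref{lift-lem}. Deleting $w$ gives a coloring equivalent to $\vph$ in which
$v$ and $b$ have distinct colors.
\end{proof}

\section{Extensions and Open Questions}
\label{ext-sec}

Lemma~\ref{lift-lem} places no condition on $G[Z]$ or on where the legs attach.
So it also applies to sparse planar regions of graphs on other surfaces, and to
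regions with prescribed boundary colors.

The prism shows that the constant 6 in Theorem~\ref{sparse-thm} cannot be replaced
by 3. Our proof of that theorem draws on planarity only once, to bound the number
of edges in a bipartite graph just before~\eqref{count-eq}. This suggests the
following Kempe analogue of Theorem~\ref{KY-thm}.

\begin{conj}
If $3|E(H)|\le5|V(H)|-4$ for every nonempty subgraph $H$ of a graph $G$, then all
3-colorings of $G$ are 3-equivalent.
\end{conj}

The toroidal examples of Lubin and Sokal~\cite{LS} can have arbitrarily large
edge-width, but all of their faces have length 4. So we propose a 3-color
counterpart to the conjecture of Cranston and Mahmoud~\cite{CM} on 5-colorings of
graphs with large edge-width.

\begin{conj}
If a graph of girth at least 5 embeds in a surface with edge-width that is
sufficiently large in terms of the surface, then all of its 3-colorings are
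3-equivalent.
\end{conj}

Finally, Feghali~\cite{feghali} also posed two conjectures on list colorings: one
for planar graphs with lists of size 5, and one for planar graphs of girth 5 with
lists of size 3. We do not resolve these. Our proof identifies vertices, so it
relies on all vertices having the same available colors.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{aksenov}
V.~A. Aksenov, \emph{The extension of a 3-coloring on planar graphs},
Diskret. Analiz, 26 (1974), pp.~3--19.

\bibitem{BBFJ}
M.~Bonamy, N.~Bousquet, C.~Feghali, and M.~Johnson, \emph{On a conjecture of Mohar
concerning Kempe equivalence of regular graphs}, J. Combin. Theory Ser. B, 135
(2019), pp.~179--199.

\bibitem{CM}
D.~W. Cranston and R.~Mahmoud, \emph{In most 6-regular toroidal graphs all
5-colorings are Kempe equivalent}, arXiv:2102.07948.

\bibitem{DL}
Z.~Dvo\v{r}\'ak and B.~Lidick\'y, \emph{Fine structure of 4-critical triangle-free
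graphs I. Planar graphs with two triangles and 3-colorability of chains},
arXiv:1505.07294.

\bibitem{feghali}
C.~Feghali, \emph{Kempe equivalence of 4-critical planar graphs}, J. Graph Theory,
103 (2023), pp.~139--147; arXiv:2101.04065.

\bibitem{FJP}
C.~Feghali, M.~Johnson, and D.~Paulusma, \emph{Kempe equivalence of colourings of
cubic graphs}, European J. Combin., 59 (2017), pp.~1--10.

\bibitem{grotzsch}
H.~Gr\"otzsch, \emph{Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel},
Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe, 8 (1959),
pp.~109--120.

\bibitem{KY}
A.~Kostochka and M.~Yancey, \emph{Ore's conjecture for $k=4$ and Gr\"otzsch's
theorem}, Combinatorica, 34 (2014), pp.~323--329.

\bibitem{LvM}
M.~Las~Vergnas and H.~Meyniel, \emph{Kempe classes and the Hadwiger conjecture},
J. Combin. Theory Ser. B, 31 (1981), pp.~95--104.

\bibitem{LS}
M.~Lubin and A.~D. Sokal, \emph{Comment on ``Antiferromagnetic Potts models''},
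Phys. Rev. Lett., 71 (1993), p.~1778.

\bibitem{meyniel}
H.~Meyniel, \emph{Les 5-colorations d'un graphe planaire forment une classe de
commutation unique}, J. Combin. Theory Ser. B, 24 (1978), pp.~251--257.

\bibitem{mohar}
B.~Mohar, \emph{Kempe equivalence of colorings}, in Graph Theory in Paris,
Birkh\"auser, Basel, 2006, pp.~287--297.

\bibitem{SS}
J.~Salas and A.~D. Sokal, \emph{Ergodicity of the Wang--Swendsen--Koteck\'y
algorithm on several classes of lattices on the torus}, J. Phys. A, 55 (2022),
415004.

\bibitem{WSK}
J.-S. Wang, R.~H. Swendsen, and R.~Koteck\'y, \emph{Antiferromagnetic Potts
models}, Phys. Rev. Lett., 63 (1989), pp.~109--112.

\end{thebibliography}
}

\end{document}
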